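\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\C{{\mathbb C}} \def\R{{\mathbb R}} \def\Z{{\mathbb Z}}
\def\fa{{\mathfrak a}} \def\fm{{\mathfrak m}} \def\cL{{\mathcal L}}
\def\mult{\operatorname{mult}} \def\vol{\operatorname{Vol}}
\def\MV{\operatorname{MV}}

\begin{document}

\title{Multiplicity estimates by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Binyamini bounded the order of vanishing of a polynomial along a
  trajectory with Nesterenko's D-property, in terms of its degree or
  its Newton polytope, with constants singly exponential in the
  dimension. The hard step, as in Nesterenko's work, is to find a
  polynomial of small degree that vanishes on a given variety while
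  its derivative along the vector field does not.

  We replace this step by one paragraph of linear algebra, and reduce
  the local part of the proof to one inequality for Samuel
  multiplicities. This gives short proofs of Binyamini's estimates and
  of his theorems on multiplicity forests, with smaller constants.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be $\C^n$ or $(\C^*)^n$, and let $R$ be the ring of
polynomials or of Laurent polynomials, respectively. Fix a vector
field
\[
  \xi=\sum_{i=1}^n\xi_i\frac{\partial}{\partial x_i},\qquad \xi_i\in R.
\]
When $M=\C^n$ we assume that $\deg\xi_i\le\delta$ for an integer
$\delta\ge1$. A \emph{smooth trajectory} through $p\in M$ is a germ
$\gamma$ at $p$ of a smooth analytic curve to which $\xi$ is tangent.
We allow $\xi(p)=0$. For $P\in R$ let $\mult_p^\gamma P$ be the order
of the zero of $P|_\gamma$ at $p$. The problem is to bound this number
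in terms of the size of $P$.

\subsection{The D-property and the estimates}

Write $I_V\subset R$ for the ideal of a variety $V\subset M$, and call
$V$ \emph{invariant} if $\xi I_V\subset I_V$. The following condition
of Nesterenko limits the contact of $\gamma$ with invariant varieties.

\begin{Def}[\cite{N96}]
  A smooth trajectory $\gamma$ through $p$ has the \emph{D-property
  with constant $\chi$} if the ideal of every irreducible invariant
  variety $Z\ne M$ contains an $f$ with $\mult_p^\gamma f\le\chi$.
\end{Def}

The elements of $R$ that vanish on $\gamma$ form a $\xi$-stable prime
ideal. Hence the D-property forces $\mult_p^\gamma P<\infty$ for all
$P\neq0$.

We give new proofs of the main results of Binyamini's paper \cite{B}.
The first is \cite[Corollary~3]{B}.

\begin{Thm}\label{thm:pure}
  Let $M=\C^n$, and let $\gamma$ be a smooth trajectory through $p$
  having the D-property with constant $\chi$. If $P\ne0$ has degree at
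  most $d$, then
  \[
    \mult_p^\gamma P\le D^n+(2+\chi)D^{n-1},\qquad D=d+16^n\delta .
  \]
\end{Thm}

For the second, let $\Delta(P)$ be the Newton polytope of $P$. Let
$\Delta_\xi$ be the convex hull of the origin and the exponents
occurring in $\xi_1/x_1,\dots,\xi_n/x_n$. Put $\Pi=[-1,1]^n$, and let
$\Sigma$ be the convex hull of the origin and the standard basis of
$\R^n$. Let $W_j(\Delta)$ be the mixed volume of $n-j$ copies of
$\Delta$ and $j$ copies of $\Sigma$, normalized so that $W_0=\vol$.
The following is \cite[Theorem~1 and Corollary~24]{B}.

\begin{Thm}\label{thm:toric}
  Let $M=(\C^*)^n$, and let $\gamma$ be a smooth trajectory through
  $p$ having the D-property with constant $\chi$. For $P\ne0$ put
  $\Delta'=\Delta(P)+\Pi+53^n\Delta_\xi$. Then
  \[
    \mult_p^\gamma P\le n!\vol(\Delta')+n!\,(2+\chi)W_1(\Delta')
    \le n!\,(3+\chi)\vol(\Delta').
  \]
  The summand $\Pi$ may be dropped if $\Pi\subset\Delta(P)$.
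\end{Thm}

As in \cite{B}, both estimates follow from the existence of a forest
of cycles that controls the multiplicity at all points at once. We
prove these stronger results too (Theorems~\ref{thm:forest}
and~\ref{thm:toric-forest}). The factors $16^n$ and $53^n$ replace
factors of size $\delta^n\exp(\Theta(n^2\log n))$ in \cite{B};
see~\S\ref{sec:constants}.

\subsection{Synopsis}

\subsubsection{The argument}

We keep the outer scheme of \cite{B}. Start with the divisor of $P$.
Cut each component $V$ by a function $g=\xi f$ with $f\in I_V$ and
$g\notin I_V$, and repeat until only points and subvarieties of proper
invariant varieties remain. A Rolle-type inequality controls each cut,
and B\'ezout's theorem bounds the total. The difficulty is to find $g$
of degree at most $d+O(1)$, uniformly in $V$.

Nesterenko and Binyamini differentiate an element of $I_V$ of least
\emph{degree}. To show that it leaves $I_V$ after boundedly many
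steps, \cite{B} runs a second induction on cycles, uses upper bounds
for Hilbert functions, and in small degrees invokes the
Morse-theoretic multiplicity estimate of \cite{B2}.

We fix instead the space $L$ of polynomials of degree at most
$d'=d+O(1)$, and choose $F\in L\cap I_V$ whose \emph{order} $m$ along
$\xi$ is least. Let $J$ be the ideal of functions of order at least
$m$. Then $L$ has the same dimension $h$ modulo $J$ as modulo $I_V$.
The polynomials of degree at most $3d'$ are spanned by $N=N(n)$
monomial multiples of $L$, so they have dimension at most $Nh$ modulo
$J$. But each of the derivatives $\xi F,\xi^2F,\dots,\xi^mF$,
multiplied by $L$, contributes $h$ new dimensions. This forces
$m\le N$. The count uses no information about the degree or dimension
of $V$. For Newton polytopes, one only has to cover $3\Delta$ by
boundedly many lattice translates of $\Delta$.

\subsubsection{Organization}

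In~\S\ref{sec:cycles} we prove the Rolle-type inequality. The
dimension count and the results for $\C^n$ are in~\S\ref{sec:pure}.
In~\S\ref{sec:convex} we collect what is needed about polytopes, and
in~\S\ref{sec:toric} we treat the torus. Two remarks follow
in~\S\ref{sec:remarks}. The appendix discusses earlier work and the
sources of the ideas used here.

\section{Cycles and multiplicities}\label{sec:cycles}

\subsection{Standard facts}

Let $V\subset M$ be irreducible of dimension $k$, and let
$\fa\subset R$ be primary to the maximal ideal $\fm_p$ of $p$. For
large $s$ the function $\dim R/(I_V+\fa^s)$ is a polynomial of degree
at most $k$. The \emph{Samuel multiplicity} is
\[
  e(\fa,V)=\lim_{s\to\infty}k!\,s^{-k}\dim R/(I_V+\fa^s).
\]
It is zero if $p\notin V$. We extend it linearly to cycles and put
$\mult_p\Gamma=e(\fm_p,\Gamma)$.

If $k\ge1$ and $g\in R\setminus I_V$, we write $V\cdot g$ for the
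divisor of $g$ on $V$. It is an effective $(k-1)$-cycle, and
$V\cdot(g_1g_2)=V\cdot g_1+V\cdot g_2$. The additivity formula
\cite[Theorem~14.7]{M} says that
\begin{equation}\label{eq:add}
  e(\fa,V\cdot g)=\lim_{s\to\infty}(k-1)!\,s^{1-k}
  \dim R/(I_V+(g)+\fa^s).
\end{equation}
For a generic affine-linear function $t$ vanishing at $p$ we have
\begin{equation}\label{eq:slice}
  \mult_p(V\cdot t)=\mult_pV
\end{equation}
by \cite[Theorems~14.11, 14.13, 14.14]{M}. Finally, let $\deg V$ be
the degree of the closure of $V$ in $\mathbb P^n$. B\'ezout's theorem
\cite{F} gives $\mult_pV\le\deg V$, and
$\deg(V\cdot g)\le\deg V\deg g$ when $g$ is a polynomial.

\subsection{Multiplicity of a cycle along a curve}\label{sec:curve}

Fix a smooth curve germ $\gamma$ at $p$ and an integer $\nu\ge1$. Put
\[
  \fa=\{F\in R:\mult_p^\gamma F\ge\nu\},\qquad e(\Gamma)=e(\fa,\Gamma).
\]
If $t\in R$ has a simple zero on $\gamma$ at $p$, then restriction to
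$\gamma$ identifies $R/\fa$ with $\C[t]/(t^\nu)$. In analytic
coordinates $t,y_2,\dots,y_n$ for which $\gamma$ is the first axis,
$\fa$ generates the ideal $(t^\nu,y_2,\dots,y_n)$. Counting monomials
gives $\dim R/\fa^s=\nu\binom{s+n-1}{n}$, so
\begin{equation}\label{eq:eM}
  e(M)=\nu .
\end{equation}

The next lemma does the work of \cite[Proposition~6, Lemma~8 and
Proposition~9]{B}.

\begin{Lem}\label{lem:rolle}
  Let $V\subset M$ be irreducible of positive dimension. Suppose that
  $f\in I_V$, $g\in R\setminus I_V$ and an integer $r\ge0$ satisfy
  $\min(\nu,\mult_p^\gamma f)\le r+\mult_p^\gamma g$. Then
  \[
    e(V)\le r\mult_pV+e(V\cdot g).
  \]
\end{Lem}
\begin{proof}
  Let $t$ be a generic affine-linear function vanishing at $p$, and
  put $u=t^rg\notin I_V$. By hypothesis $f$ divides $u$ in
  $R/\fa=\C[t]/(t^\nu)$, so $u\in I_V+\fa$. We therefore have an exact
  sequence
  \[
    R/(I_V+\fa^{s-1})\xrightarrow{\ u\ }R/(I_V+\fa^s)
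    \longrightarrow R/(I_V+(u)+\fa^s)\longrightarrow0 .
  \]
  The dimension of the third term is at least that of the second minus
  that of the first. This difference is $(e(V)+o(1))s^{k-1}/(k-1)!$,
  where $k=\dim V$. By~\eqref{eq:add},
  \[
    e(V)\le e(V\cdot u)=r\,e(V\cdot t)+e(V\cdot g).
  \]
  Since $\fa+(t)=\fm_p$, we have $e(V\cdot t)=\mult_p(V\cdot t)$, which
  equals $\mult_pV$ by~\eqref{eq:slice}.
\end{proof}

\section{The estimate in the pure degree case}\label{sec:pure}

\subsection{The key lemma}

For the moment $M$ may still be either ambient space. Given an
irreducible variety $V\subset M$, define the \emph{order} of $F\in R$
by
\[
  v_V(F)=\inf\{j\ge0:\xi^jF\notin I_V\}\in\Z_{\ge0}\cup\{\infty\}.
\]
The order of a sum is at least the least order of a summand, with
equality if that least order occurs only once. Since $I_V$ is prime,
the Leibniz rule gives $v_V(FG)=v_V(F)+v_V(G)$. We have $v_V(F)>0$
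exactly when $F\in I_V$, and in that case $v_V(\xi F)=v_V(F)-1$.

\begin{Lem}\label{lem:key}
  Let $L\subset R$ be a finite-dimensional subspace containing $1$.
  Suppose that $u_1,\dots,u_N\in R$ satisfy
  \begin{equation}\label{eq:cover}
    G\,\xi^jF\in U:=u_1L+\dots+u_NL
    \qquad\text{for all }F,G\in L,\ 1\le j\le N+1 .
  \end{equation}
  If some $P\in L$ has $0<v_V(P)<\infty$, then some $F\in L$ has
  $0<v_V(F)\le N$.
\end{Lem}
\begin{proof}
  Choose $F\in L\cap I_V$ of least order $m$; thus $0<m<\infty$. The
  ideal $J=\{G\in R:v_V(G)\ge m\}$ contains $L\cap I_V$. Write
  $L=(L\cap I_V)\oplus E$, and put $h=\dim E\ge1$. Modulo $J$ the
  space $U$ is spanned by $u_1E,\dots,u_NE$, so its image in $R/J$ has
  dimension at most $Nh$.

  Suppose that $m>N$, and consider the linear map
  \[
    E^{\oplus(N+1)}\to U,\qquad
    (G_1,\dots,G_{N+1})\mapsto\sum_{j=1}^{N+1}G_j\,\xi^jF .
  \]
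  Nonzero elements of $E$ have order $0$, so the $j$-th summand has
  order $m-j$ unless $G_j=0$. These orders are distinct and less than
  $m$. Hence the sum lies in $J$ only if every $G_j$ is zero. It
  follows that $(N+1)h\le Nh$, a contradiction.
\end{proof}

For the rest of this section $M=\C^n$, the polynomial $P\neq0$ has
degree at most $d$, and $D=d+16^n\delta$.

\begin{Cor}\label{cor:pure}
  If $0<v_V(P)<\infty$, there is an $f\in I_V$ with $\xi f\notin I_V$
  and $\deg\xi f\le D$.
\end{Cor}
\begin{proof}
  Put $N=\binom{4n-1}{n}$ and $d'=d+(N+1)\delta$, and let $L$ consist
  of the polynomials of degree at most $d'$. The products
  in~\eqref{eq:cover} have degree at most $3d'$. Given a monomial
  $x^\alpha$ with $|\alpha|\le3d'$, divide its exponents by
  $q=\lfloor d'/n\rfloor+1$ with remainder: $\alpha=q\beta+\rho$. Then
  $|\rho|\le d'$ and $|\beta|<3n$. So~\eqref{eq:cover} holds with the
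  $N$ monomials $x^{q\beta}$, $|\beta|<3n$, as the $u_i$.

  Lemma~\ref{lem:key} gives $F\in L$ of order $m$ with $1\le m\le N$.
  Take $f=\xi^{m-1}F$. Then $\deg\xi f\le d+(2N+1)\delta\le D$, because
  $N<2^{4n-1}$.
\end{proof}

\subsection{The multiplicity forest}

We use the terminology of \cite{B}. A \emph{cycle forest} $T$ is a
finite rooted forest whose nodes are cycles $m[V]$, with $m\ge1$ and
$V$ irreducible. The roots have codimension one in $M$, and each child
is a codimension one subvariety of its parent. We write $T^k$ for the
sum of the nodes of codimension $k$. The sets of leaves of dimension
zero and of positive dimension are denoted by $\cL^0$ and $\cL^+$.

\begin{Thm}[cf.\ {\cite[Theorem~3]{B}}]\label{thm:forest}
  There is a cycle forest $T$, depending only on $P$ and $\xi$, such
  that:
  \begin{enumerate}
  \item The roots are the components of the divisor of $P$, with their
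    multiplicities.
  \item Each leaf is a point or lies in an irreducible invariant
    variety $Z\ne M$.
  \item $\deg T^k\le D^k$ for $1\le k\le n$.
  \item For every $p$ and every smooth trajectory $\gamma$ through $p$
    having the D-property with constant $\chi$,
    \[
      \mult_p^\gamma P\le\sum_{\Gamma\in T\setminus\cL^+}\mult_p\Gamma
      +\chi\sum_{\Gamma\in\cL^+}\mult_p\Gamma .
    \]
    If $\xi(p)=0$, the first sum may be restricted to $\cL^0$.
  \end{enumerate}
\end{Thm}
\begin{proof}
  Begin with the roots in~(1). A node $m[V]$ is declared a leaf if $V$
  is a point or $v_V(P)=\infty$. In the latter case
  $\{F:v_V(F)=\infty\}$ is a nonzero $\xi$-stable prime ideal inside
  $I_V$, as (2) requires.

  At any other node we have $0<v_V(P)<\infty$. Take $f$ from
  Corollary~\ref{cor:pure} and put $g=\xi f$. (If $\xi f$ has no zero
  on $V$, let $g$ instead be an affine-linear function vanishing
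  somewhere, but not everywhere, on $V$. This serves only to keep the
  node from being a leaf.) The children of $m[V]$ are the components of
  $m(V\cdot g)$, with their multiplicities. Now (1) and (2) hold, and
  (3) follows from B\'ezout's theorem since $\deg g\le D$.

  For (4), put $\nu=\mult_p^\gamma P$. It is finite, and we may assume
  that $\nu\ge1$. Define $e$ as in~\S\ref{sec:curve}. Let
  $\varepsilon=0$ if $\xi(p)=0$, and $\varepsilon=1$ otherwise. Since
  $\xi$ is tangent to $\gamma$, it lowers $\mult_p^\gamma$ by at most
  $\varepsilon$. We apply Lemma~\ref{lem:rolle} three times.
  \begin{itemize}
  \item On $M$, use the triple $(f,g,r)=(0,P,0)$. With~\eqref{eq:eM}
    this gives $\nu\le e(T^1)$.
  \item At a node $\Gamma=m[V]$ that is not a leaf, use
    $(f,\xi f,\varepsilon)$. This gives
    $e(\Gamma)\le\varepsilon\mult_p\Gamma+e(\Gamma')$, where $\Gamma'$
    is the sum of the children. In the exceptional case above this is
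    still true, because then $V\cdot\xi f=0$.
  \item At a leaf $\Gamma=m[V]$ in $\cL^+$, the D-property and (2)
    provide $f\in I_V$ with $r:=\mult_p^\gamma f\le\chi$. Using
    $(f,1,r)$ gives $e(\Gamma)\le\chi\mult_p\Gamma$.
  \end{itemize}
  For $\Gamma\in\cL^0$ we have $e(\Gamma)=\mult_p\Gamma$ by definition.
  When all these relations are added, the terms $e(\Gamma)$ cancel and
  (4) remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
  In (4), bound each $\mult_p\Gamma$ by $\deg\Gamma$. By (3), the first
  sum is at most $D+\dots+D^n\le D^n+2D^{n-1}$. For the second sum,
  give each node $\Gamma$ of dimension $k\ge1$ the weight
  $D^{k-1}\deg\Gamma\ge\deg\Gamma$, and give points weight zero. The
  roots have total weight at most $D^{n-1}$. By B\'ezout's theorem, the
  total weight of the children of a node is at most the weight of that
  node. Hence $\sum_{\Gamma\in\cL^+}\deg\Gamma\le D^{n-1}$.
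\end{proof}

\section{Preliminaries on the torus and convex geometry}
\label{sec:convex}

\subsection{Intersection numbers and mixed volumes}

Now let $M=(\C^*)^n$. For a bounded set $A\subset\R^n$ meeting $\Z^n$,
let $L_A$ be the span of the monomials with exponents in $A$. For an
effective $k$-cycle $\Gamma$ put
\[
  (\Gamma;A_1,\dots,A_k)=\deg(\Gamma\cdot P_1\cdot\ldots\cdot P_k),
  \qquad P_i\in L_{A_i}\text{ generic};
\]
see \cite{KK}. As a function of the $A_i$, this is the \emph{toric
class} of $\Gamma$ in the language of \cite{B}. It is symmetric, and
$(\Gamma;\Sigma,\dots,\Sigma)=\deg\Gamma$. We abbreviate $j$ copies of
$A$ by $A[j]$.

Isolated solutions of $k$ equations on a $k$-dimensional variety,
counted with multiplicity, persist when the equations are perturbed.
Hence these numbers are monotone in each $A_i$, and
\begin{equation}\label{eq:bezout}
  (V\cdot g;A_2,\dots,A_k)\le(V;A_1,A_2,\dots,A_k)
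  \qquad\text{for }g\in L_{A_1}\setminus I_V .
\end{equation}
For lattice polytopes, the Bernstein--Kushnirenko theorem \cite{Be}
states that
\begin{equation}\label{eq:bk}
  (M;\Delta_1,\dots,\Delta_n)=n!\,\MV(\Delta_1,\dots,\Delta_n),
\end{equation}
where $\MV$ is the mixed volume. The mixed volume is multilinear,
monotone and translation invariant, and $\Pi$ contains a translate of
$2\Sigma$. Therefore
\begin{equation}\label{eq:half}
  W_{j+1}(\Delta)\le\tfrac12W_j(\Delta)
  \qquad\text{if }\Pi\subset\Delta,\ 0\le j<n .
\end{equation}

\subsection{A covering lemma}

The following is a classical packing argument (cf.\ \cite{RZ,S}).

\begin{Lem}\label{lem:cover}
  If a convex body $K$ contains $\Pi$, then $3K$ is covered by $26^n$
  translates $\alpha_i+K$ with $\alpha_i\in\Z^n$.
\end{Lem}
\begin{proof}
  The function $z\mapsto\vol(K\cap(z-K))$ is supported in $2K$ and has
  integral $\vol(K)^2$. So for some $c$ the symmetric body
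  $S=(K-c)\cap(c-K)$ has volume at least $2^{-n}\vol(K)$.

  Consider pairwise disjoint sets $y_i+\frac14S$ with $y_i\in3K$. They
  all lie in one translate of $\frac{13}4K$, so there are at most
  $13^n\vol(K)/\vol(S)\le26^n$ of them. For a maximal such family, the
  sets $y_i+\frac12S$ cover $3K$. Choose $\alpha_i\in\Z^n$ with
  $y_i-\frac12c\in\alpha_i+\frac12\Pi$. Then
  \[
    y_i+\tfrac12S\subset y_i-\tfrac12c+\tfrac12K
    \subset\alpha_i+\tfrac12\Pi+\tfrac12K\subset\alpha_i+K.\qedhere
  \]
\end{proof}

\section{The estimate in the toric case}\label{sec:toric}

Let $\Delta$ be a lattice polytope containing $\Pi$, let
$0\ne P\in L_\Delta$, and put $\Delta'=\Delta+53^n\Delta_\xi$.

\subsection{The key lemma on the torus}

\begin{Cor}\label{cor:toric}
  If $0<v_V(P)<\infty$, there is an $f\in I_V$ with
  $\xi f\in L_{\Delta'}\setminus I_V$.
\end{Cor}
\begin{proof}
  Put $N=26^n$, $K=\Delta+(N+1)\Delta_\xi$ and $L=L_K$. We have
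  $\xi L_A\subset L_{A+\Delta_\xi}$ for every $A$, and both $\Delta$
  and $\Delta_\xi$ contain the origin. So $P\in L$, and the products
  in~\eqref{eq:cover} lie in $L_{3K}$. By Lemma~\ref{lem:cover},
  condition~\eqref{eq:cover} holds with $u_i=x^{\alpha_i}$.
  Lemma~\ref{lem:key} gives $F\in L_K$ of order $m$ with $1\le m\le N$.
  Take $f=\xi^{m-1}F$. The exponents of $\xi f$ lie in
  $\Delta+(2N+1)\Delta_\xi\subset\Delta'$.
\end{proof}

\subsection{The multiplicity forest}

\begin{Thm}[cf.\ {\cite[Theorem~5]{B}}]\label{thm:toric-forest}
  There is a cycle forest $T$ with properties \textup{(1), (2), (4)} of
  Theorem~\ref{thm:forest} such that, for all $k$ and all
  $A_1,\dots,A_{n-k}$,
  \begin{equation}\label{eq:class}
    (T^k;A_1,\dots,A_{n-k})\le(M;\Delta'[k],A_1,\dots,A_{n-k}).
  \end{equation}
\end{Thm}
\begin{proof}
  Build $T$ as in Theorem~\ref{thm:forest}, taking $f$ from
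  Corollary~\ref{cor:toric}. The proofs of (1), (2) and (4) did not
  involve degrees and hold on either ambient space. The space
  $L_{\Delta'}$ contains $P$ and all affine-linear functions, so it
  contains every function used in a cut. Thus~\eqref{eq:class} follows
  from~\eqref{eq:bezout} by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
  Multiplying $P$ by a monomial changes neither side of the estimate,
  so we may assume that $0\in\Delta(P)$ and take
  $\Delta=\Delta(P)+\Pi$. If $\Pi\subset\Delta(P)$, we may instead take
  $\Delta=\Delta(P)$.

  Apply (4) to the forest just built, bounding $\mult_p\Gamma$ by
  $\deg\Gamma$. By~\eqref{eq:class} and~\eqref{eq:bk} we have
  $\deg T^k\le n!\,W_{n-k}(\Delta')$. By~\eqref{eq:half}, the first sum
  in (4) is then at most $n!\,(\vol(\Delta')+2W_1(\Delta'))$.

  For the second sum, give each node $\Gamma$ of dimension $k\ge1$ the
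  weight $(\Gamma;\Delta'[k-1],\Sigma)\ge\deg\Gamma$, and give points
  weight zero. The roots have total weight at most $n!\,W_1(\Delta')$.
  By~\eqref{eq:bezout}, the total weight of the children of a node is
  at most the weight of that node. Hence
  $\sum_{\Gamma\in\cL^+}\deg\Gamma\le n!\,W_1(\Delta')$. This proves the
  first inequality of the theorem, and the second follows
  from~\eqref{eq:half}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Nesterenko's estimates with separate degrees in the time variable and
the dependent variables, at one point or several, are deduced in
\cite[\S\S5.3.1--5.3.2]{B} from the toric estimate and the toric
forest. Theorems~\ref{thm:toric} and~\ref{thm:toric-forest} can be
used there in their place.

Our argument also gives a bound at nonsingular points without the
D-property. Suppose that $M=\C^n$, $\xi(p)\ne0$ and
$P|_\gamma\not\equiv0$. Then $\xi^jP(p)\ne0$ for some $j$. All the
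$\xi^jP$ vanish on the leaves in $\cL^+$, so none of these leaves
passes through $p$, and each has $e(\Gamma)=0$. The proof of
Theorem~\ref{thm:pure} then gives
$\mult_p^\gamma P\le D^n+2D^{n-1}$. An estimate of this kind, uniform
in $p$ and singly exponential in $n$, was first proved by Gabrielov
\cite{G}. The proof in \cite{B} needs such an estimate as an input.

\appendix
\section{Relation to earlier work}

\subsection{Historical review and sources}

Descent through ideals by differentiation goes back to Nesterenko and
to Brownawell and Masser \cite{BM}. Nesterenko obtained the optimal
exponent $n$ at nonsingular points in \cite{N88}, and under the
D-property in \cite{N96}. The principle that boundedly many
derivatives suffice to leave a prime ideal is his
\cite[Lemma~5.4]{N96}. Singly exponential bounds at nonsingular points
were obtained by topological methods in \cite{G,B2}.

The cycle forest, the use of Samuel multiplicities along a curve, the
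Rolle-type inequality for cycles and the formulation with Newton
polytopes are all due to Binyamini \cite{B}. Fonseca \cite{Fo1,Fo2}
gives a geometric account of the zero lemma based on that approach.
The recent arithmetic analogue by Binyamini and Salant \cite{BS} again
differentiates a polynomial of least size, following Nesterenko.

What is new here, to our knowledge, is the dimension count of
Lemma~\ref{lem:key} and its use in place of
\cite[Lemmas~13 and~23]{B}. Those lemmas bound the order of every
element of least degree in $I_V$. Ours produces a single element of
small order and controlled degree, which is all that the forest needs.
The two halves of the count have precedents. Elements of distinct
orders are a standard source of lower bounds for lengths in zero
estimates; see \cite{P}. Nie and Wang \cite{NW}, in finite field
geometry, compare two ideals that agree in low degree by bounding the
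growth of a Hilbert function. The exact sequence in
Lemma~\ref{lem:rolle} is the usual one from the theory of
multiplicities \cite[\S14]{M}. It replaces the reduction to curves and
the Puiseux expansions in \cite{B}.

\subsection{Comparison of the statements}\label{sec:constants}

Let $\mathcal N(n,\delta,d)$ be the largest finite multiplicity of a
polynomial of degree at most $d$ at a nonsingular point of a field of
degree $\delta$. Linear algebra on a Zariski dense trajectory gives
$\mathcal N(n,\delta,d)\ge\binom{d+n}{n}-1\ge(d/n)^n$.

In the pure degree case, \cite{B} adds to $d$ the quantity
\[
  \delta\,\mathcal N(n,\delta,2^{n+1}n!\,n\delta)
  \ge\delta\,(2^{n+1}n!\,\delta)^n .
\]
This is at least $16^n\delta$ for $n\ge2$. For $n=1$ the roots of the
forest are already points, and nothing need be added to $d$.

In the toric case, the coefficient of $\Delta_\xi$ in \cite{B} exceeds
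$\mathcal N(n,\delta,2^{n+5}n!\,n^2\delta)$, which is at least $64^n$.
Our hypothesis $\Pi\subset\Delta$ replaces the stronger hypothesis
$n\Pi\subset\Delta$ made in \cite[\S5.1]{B}. Some thickening of this
kind is necessary in Theorem~\ref{thm:toric}: for $n\ge2$,
$\xi=\sum\lambda_ix_i\,\partial/\partial x_i$ and $P=x_1-1$, every
polytope $\Delta(P)+c\Delta_\xi$ has volume zero.

\end{document}
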